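# A short proof of the Fefferman–Phong uncertainty principle for discrete series representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicola bounded the weighted $L^p$ norms of the matrix coefficients of a discrete series representation from below by the smallest average of the weight over a unit ball. We prove this in three short steps, using a chain of balls, Chebyshev's inequality and the reproducing formula. The proof needs no Poincaré inequality, doubling property or theory of Muckenhoupt weights. The original paper omits an inversion in one formula, and this affects its hypothesis. We prove the corrected theorem in full, and treat the hypothesis as printed separately.

## 1. Statements

Let $G$ be a connected Lie group with right Haar measure $\mu$, modular function $\Delta$ and left Haar measure $\lambda=\Delta\mu$. Fix $1\le p<\infty$ and a continuous character $\chi:G\to(0,\infty)$. Put $\nu=\chi\mu$, and let $\|\cdot\|$ be the norm of $L^p(\nu)$.

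Let $X_1,\dots,X_\ell$ be linearly independent left-invariant vector fields satisfying Hörmander's condition. Let $d$ be their Carnot–Carathéodory distance, with open balls $B(x,r)$ and $B_r=B(e,r)$. All constants may depend on $G$, $\chi$ and the $X_j$.

Write $w(E)=\int_Ew\,d\nu$ and $\operatorname{avg}_Ew=w(E)/\nu(E)$. For $0<\alpha<1$, the local Muckenhoupt class $A^\alpha$ consists of the locally integrable, almost everywhere positive $w$ such that
$$
\nu(E)\ge(1-\alpha)\nu(B)\ \Longrightarrow\ w(E)\ge\alpha\,w(B)\tag{1}
$$
for every ball $B$ of radius at most $1$ and every Borel set $E\subset B$. Put
$$
I_{\rm UP}(w)=\inf_{x\in G}\operatorname{avg}_{B(x,1)}w .
$$

Let $\pi$ be an irreducible, strongly continuous unitary representation of $G$ on $\mathcal H$. A unit vector $\phi$ is *admissible* if $c_\phi=\int|\langle\phi,\pi(x)\phi\rangle|^2d\lambda(x)<\infty$. In that case
$$
V_\phi f(x)=c_\phi^{-1/2}\langle f,\pi(x)\phi\rangle
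$$
defines an isometry $\mathcal H\to L^2(\lambda)$ [GMP]. Put $K=c_\phi^{-1/2}V_\phi\phi$ and $DK=\sum_j|X_jK|$, where the derivatives may be weak. The uncertainty principle is the inequality
$$
\int_Gw|u|^p\,d\nu\ \ge\ C\,I_{\rm UP}(w)\,\|u\|^p\qquad\text{for all }w\in A^\alpha\text{ and }u=V_\phi f\in L^p(\nu).\tag{UP}
$$

### The hypothesis on $\phi$

Consider the two integrals
$$
C_0(\phi)=\int\chi(z)^{-1/p}DK(z)\,d\lambda(z),\qquad C_1(\phi)=\int\chi(z)^{-1/p}DK(z^{-1})\,d\lambda(z).
$$
Nicola [N, Theorem 1.2] states (UP), with $C=C(\alpha,p,\eta)$, under the hypothesis $C_0(\phi)\le\eta$. The quantity $C_0$ comes from [N, (2.3)], where $(X_jK)(z^{-1})$ is replaced by $\overline{X_jK(z)}$. This replacement is not valid, because inversion turns left-invariant derivatives into right-invariant ones. Section 3 gives a counterexample to the gradient bound deduced from it. With that formula corrected, the theorem proved in [N] is the following.

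**Theorem 1.** *Let $1\le p<\infty$, $0<\alpha<1$ and $\eta>0$. There is $C=C(\alpha,p,\eta)>0$ such that (UP) holds for every admissible $\phi$ with $C_1(\phi)\le\eta$.*

By inversion, $C_1(\phi)=\int\chi^{1/p}\Delta^{-1}DK\,d\lambda$. So $C_0=C_1$ when $\chi^{2/p}=\Delta$, and Theorem 1 is then exactly the printed statement. This covers Haar measure on unimodular groups for all $p$, left Haar measure on all groups for $p=2$, and every application made in [N].

For the other characters we also prove a result under the printed hypothesis.

**Theorem 2.** *Let $\chi^{2/p}\ne\Delta$, and let $\phi$ be admissible with $C_0(\phi)\le\eta$. If $p>1$, then (UP) holds with $C=C(\alpha,p,\eta)>0$. If $p=1$, it holds with $C=C(\alpha,\phi)>0$.*

When $p=1$ and $\chi^2\ne\Delta$, I do not prove that the constant is uniform over $C_0(\phi)\le\eta$, and the argument of [N] does not prove this either. Under the corrected hypothesis there is no exception.

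### Previous work and what is new

The only earlier proof of Theorem 1 that I know is Nicola's. It extends Fefferman's "Main Lemma" [F] to sub-Laplacians, and uses:

- the sub-Riemannian Poincaré inequality [BPV];
- the local doubling theorem [NSW], and coverings with bounded overlap;
- a maximal inequality and Lebesgue differentiation, to show that spheres are null sets;
- the theory of local Muckenhoupt weights [BC], to deduce that $w\,d\nu$ is locally doubling.

The proof in Section 2 uses none of these. It fixes one radius $r$ and applies (1) twice at that radius: to a slightly smaller concentric ball, and to the set where $u$ is close to its value at the centre. Sections 3 and 4, which are also new, are not needed for Theorem 1.

Controlling oscillation through a reproducing formula is standard in sampling theory [FG, FüG, C], and the formula plays the same role in [N]. Estimating translations along paths is the idea behind pseudo-Poincaré inequalities [CS]. The division into good and bad points comes from work on dominating sets [L, Ko].

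## 2. Proof of Theorem 1

About $d$ we need only that it is left-invariant, induces the topology of $G$, and has relatively compact balls [ABB].

Left translations multiply $\nu$ by constants. They therefore preserve averages, the class $A^\alpha$ and $I_{\rm UP}$. The right translations $R_yu(x)=u(xy)$ satisfy $\|R_yu\|=\chi(y)^{-1/p}\|u\|$. Put $b=\sup_{B_1}\chi^{-1/p}$. For $g\ge0$ and $r\le1$, Fubini's theorem gives
$$
\int_G\operatorname{avg}_{B(x,r)}g\ d\nu(x)=\operatorname{avg}_{y\in B_r}\int_Gg(xy)\,d\nu(x)\le b^p\int_Gg\,d\nu.\tag{2}
$$

**Step 1.** *For $0<r\le1$ there is $c=c(\alpha,r)>0$ such that $\operatorname{avg}_{B(x,r)}w\ge c\,I_{\rm UP}(w)$ for all $x\in G$ and $w\in A^\alpha$.*

We may take $x=e$. The open ball $B_r$ is the increasing union of the smaller concentric balls, so $\nu(B_{r-\delta})\ge(1-\alpha)\nu(B_r)$ for some $\delta\in(0,r)$. If $d(y,z)<\delta$, then (1) gives
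$$
w(B(y,r))\ge w(B(z,r-\delta))\ge\alpha\,w(B(z,r)).\tag{3}
$$
Cover $B_1$ by finitely many balls of radius $r$, run a path from $e$ through their centres, and subdivide it. This gives points $e=x_0,\dots,x_N$, independent of $w$, with $d(x_i,x_{i+1})<\delta$ and $B_1\subset\bigcup_iB(x_i,r)$. By (3),
$$
w(B_1)\le(N+1)\alpha^{-N}w(B_r).
$$
Since $\nu(B_r)\le\nu(B_1)$, we can take $c=\alpha^N/(N+1)$.

**Step 2.** *Let $0<r\le1$, and let $u\in L^p(\nu)$ satisfy*
$$
\|R_yu-u\|\le\tfrac14\alpha^{1/p}\|u\|\qquad\text{for all }y\in B_r.\tag{4}
$$
*Then, for every $w\in A^\alpha$,*
$$
\int_Gw|u|^p\,d\nu\ge\frac{\alpha\,c(\alpha,r)}{2(2b)^p}\,I_{\rm UP}(w)\,\|u\|^p .
$$

Call $x$ *good* if
$$
\operatorname{avg}_{y\in B_r}|u(xy)-u(x)|^p<\alpha2^{-p}|u(x)|^p,
$$
and *bad* otherwise. By Fubini's theorem and (4),
$$
\int_{\rm bad}|u|^p\,d\nu\le\frac{2^p}{\alpha}\operatorname{avg}_{y\in B_r}\|R_yu-u\|^p\le\tfrac12\|u\|^p.
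$$
If $x$ is good, Chebyshev's inequality shows that $|u|\ge|u(x)|/2$ on a subset of $B(x,r)$ of relative measure at least $1-\alpha$. Apply (1) to this subset, and then Step 1:
$$
\operatorname{avg}_{B(x,r)}(w|u|^p)\ge\alpha2^{-p}|u(x)|^p\operatorname{avg}_{B(x,r)}w\ge\alpha c\,2^{-p}I_{\rm UP}(w)\,|u(x)|^p.
$$
Integrating over the good points and using (2) gives the claim.

**Step 3.** *If $C_1(\phi)\le\eta$, then every $u=V_\phi f\in L^p(\nu)$ satisfies (4) with $r=\min\{1,\alpha^{1/p}/(4b\eta)\}$.*

Since $V_\phi$ is an isometry, $\langle f,\pi(xy)\phi\rangle=\langle V_\phi f,V_\phi\pi(xy)\phi\rangle_{L^2(\lambda)}$. This is the reproducing formula
$$
u(xy)=\int u(xz)K(z^{-1}y)\,d\lambda(z).\tag{5}
$$
Join $e$ to $y\in B_r$ by a unit-speed horizontal curve $\gamma:[0,L]\to B_r$ with $L<r$. By the fundamental theorem of calculus,
$$
|K(zy)-K(z)|\le\int_0^LDK(z\gamma(t))\,dt\qquad\text{for a.e. }z.\tag{6}
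$$
(For weak derivatives, mollify $K$ on the left, which commutes with the $X_j$, and pass to the limit in $L^1_{\rm loc}$.) Apply Minkowski's inequality to (5), then use (6) and substitute $z\mapsto\gamma(t)z$:
$$
\begin{aligned}
\|R_yu-u\|&\le\|u\|\int\chi(z)^{-1/p}\,|K(z^{-1}y)-K(z^{-1})|\,d\lambda(z)\\
&\le\|u\|\,C_1(\phi)\int_0^L\chi(\gamma(t))^{-1/p}\,dt\ \le\ b\eta r\,\|u\|.
\end{aligned}
$$
This is (4). Steps 2 and 3 together prove Theorem 1. ∎

**Remark.** If $p=2$ and $\nu=\lambda$, then (UP) holds for *every* admissible $\phi$, with $C=C(\alpha,\phi)$. Indeed, $R_yV_\phi-V_\phi$ intertwines $\pi$ with the left regular representation, so by Schur's lemma it is a multiple of an isometry. Hence $\|R_yu-u\|/\|u\|=\|R_yK-K\|/\|K\|$ for $u\neq0$. This tends to $0$ as $y\to e$, and Step 2 applies.

## 3. $C_0$ does not control the gradient

The proof in [N] uses the bound $\|X_jV_\phi f\|\le C_0(\phi)\|V_\phi f\|$. We show that it fails, even up to a constant factor.

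Take the reduced Heisenberg group, acting on $L^2(\mathbb R)$ by $\pi(x,\omega,t)f(s)=e^{it+i\omega s}f(s-x)$, with $p=2$ and $\chi=e^{2x}$. Here $c_\phi$ does not depend on $\phi$. The left-invariant fields $\partial_x$, $\partial_\omega-x\partial_t$ and $\partial_t$ act on $\langle f,\pi(\cdot)\phi\rangle$ by replacing $\phi$ with $-\phi'$, $is\phi$ and $i\phi$.

Fix $g\in C_c^\infty(\mathbb R)$ with $\|g\|_2=1$, and let $\phi_n$ be the normalization of
$$
g(s)+e^{-n+ins}g(s+n).
$$
For $0\ne f\in C_c^\infty(\mathbb R)$, Plancherel's theorem in $\omega$ gives
$$
\frac{\|\partial_xV_{\phi_n}f\|}{\|V_{\phi_n}f\|}=\frac{\|e^{-s}\phi_n'\|_2}{\|e^{-s}\phi_n\|_2}\longrightarrow\infty .
$$
On the other hand,
$$
e^{-x}\langle\phi_n,\pi(x,\omega,t)\psi\rangle=\langle e^{-s}\phi_n,\pi(x,\omega,t)(e^s\psi)\rangle .
$$
Each of $e^{-s}\phi_n$, $e^s\phi_n'$, $se^s\phi_n$ and $e^s\phi_n$ is a combination, with bounded coefficients, of at most three time-frequency shifts of fixed test functions. The matrix coefficient of two test functions is integrable, and shifting them does not change its $L^1(\lambda)$ norm. Hence $\sup_nC_0(\phi_n)<\infty$.

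## 4. The printed hypothesis: proof of Theorem 2

Since the gradient bound is unavailable, we show that the reproducing operator is small on functions supported in a sparse set. This is in the spirit of the Donoho–Logan large sieve; see [AS]. Define
$$
\|H\|_*=\int\chi^{-1/p}|H|\,d\lambda,\qquad T_Hv(x)=\int v(xz)\overline{H(z)}\,d\lambda(z),\qquad\theta=\chi^{1/p}/\Delta .
$$
Minkowski's inequality and changes of variable give
$$
\|T_Hv\|\le\|H\|_*\|v\|,\qquad\|R_yH\|_*=\theta(y)\|H\|_*,\qquad T_{R_yH}=\Delta(y)^{-1}T_HR_{y^{-1}}.\tag{7}
$$
On $L^2(\lambda)$, the operator $T_K=V_\phi V_\phi^*$ is the orthogonal projection onto $V_\phi\mathcal H$.

**Lemma 3.** *Under the hypotheses of Theorem 2 there is a function $F$ such that $T_Fu=u$ for $u\in V_\phi\mathcal H$, $\|F\|_*\le M$, and $\|R_yF-F\|_*\le1/4$ for $y\in B_r$. The constants $M$ and $r\in(0,1]$ depend only on $p$ and $\eta$.*

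*Proof.* Inequality (6) holds along any unit-speed horizontal curve $\gamma$ from $e$ to $y$. With (7) it gives
$$
\|R_yK-K\|_*\le m(y):=\eta\inf_\gamma\int_0^L\theta(\gamma(t))\,dt.
$$
The function $m$ is finite and tends to $0$ as $y\to e$.

Suppose first that $G$ is unimodular. Then $\chi\ne1$, so we can fix $a$ with $\theta(a)\le1/2$. Telescoping gives $\|K-R_{a^n}K\|_*\le2m(a)$. Since $K\in L^2(\lambda)$ and $a^n$ leaves every compact set, $R_{a^n}K\to0$ in $L^2_{\rm loc}$. Hence $\|K\|_*\le2m(a)$, and we take $F=K$.

Otherwise, fix $a$ with $\Delta(a)\ge4$. By (7), $T_{R_aK}$ maps $L^2(\lambda)$ into $V_\phi\mathcal H$ with norm at most $\Delta(a)^{-1/2}\le1/2$. It commutes with left translations, so by Schur's lemma it acts on $V_\phi\mathcal H$ as a scalar $\sigma$ with $|\sigma|\le1/2$. Take $F=(K-R_aK)/(1-\bar\sigma)$. Then $T_Fu=u$ and $\|F\|_*\le2m(a)$. Since $R_yR_a=R_aR_{a^{-1}ya}$,
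$$
\|R_yF-F\|_*\le2m(y)+2\theta(a)\,m(a^{-1}ya),
$$
which tends to $0$ as $y\to e$. ∎

The next lemma is a form of the classical self-improvement of the $A_\infty$ condition [CF], proved by a Krylov–Safonov growth argument. Here alone we use local doubling [NSW]: there is $D_0$ with $\nu(B_{2s})\le D_0\nu(B_s)$ for $s\le20$. We also use the Lebesgue density theorem for locally doubling measures and the $5r$-covering lemma [H, Chapter 1]. The *density* of a set $E$ in a ball $B$ is $\nu(E\cap B)/\nu(B)$.

**Lemma 4.** *For $r,\varepsilon\in(0,1]$ there is $\tau=\tau(\alpha,r,\varepsilon)>0$ such that, for every $w\in A^\alpha$, the set $E=\{w<\tau I_{\rm UP}(w)\}$ has density at most $\varepsilon$ in every ball of radius $r$.*

*Proof.* We first find $A=A(\alpha)$ such that
$$
w(B(x,10s))\le A\,w(B(x,s))\qquad(x\in G,\ s\le1).\tag{8}
$$
Choose $n$ with $D_0^{-1/n}\ge1-\alpha$, and put $\delta=s/(2n)$. By the pigeonhole principle, some $t\in\{s/2+\delta,\dots,s/2+n\delta\}$ satisfies $\nu(B_{t-\delta})\ge(1-\alpha)\nu(B_t)$. So (3) holds at radius $t$. Any $z\in B(x,10s)$ is reached from $x$ in $20n$ steps shorter than $\delta$, and hence
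$$
w(B(z,s/2))\le\alpha^{-20n}w(B(x,s)).
$$
By doubling of $\nu$, a bounded number of these balls cover $B(x,10s)$. This proves (8).

Next let $\rho\le1$, and let $S$ be a bounded Borel set with density less than $1-\alpha$ in every ball $B(x,\rho)$ with $x\in S$. For each density point $x\in S$, take the largest $s_x\in\{\rho/2,\rho/4,\dots\}$ such that $S$ has density at least $1-\alpha$ in $B(x,s_x)$. Select disjoint balls $Q_i=B(x_i,2s_{x_i})$ whose fivefold enlargements cover almost all of $S$. The set $S'=S\cup\bigcup_iQ_i$ lies within distance $\rho$ of $S$. By the maximality of the $s_{x_i}$,
$$
\nu(S')\ge\nu(S)+\alpha\sum_i\nu(Q_i)\ge(1+\alpha D_0^{-3})\,\nu(S).
$$
By (8) and (1),
$$
w(S')\le w(S)+A\sum_iw(B(x_i,s_{x_i}))\le(1+A/\alpha)\,w(S).
$$

By left invariance it suffices to treat the ball $B_r$. Suppose that $S_0=E\cap B_r$ has measure greater than $\varepsilon\nu(B_r)$. In particular $I_{\rm UP}(w)>0$. Choose $N$ with
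$$
(1+\alpha D_0^{-3})^N\varepsilon\,\nu(B_r)>\nu(B_2),
$$
and put $\rho=1/N$. The operation $S\mapsto S'$ cannot be performed $N$ times on $S_0$, because the result would lie in $B_2$. So some iterate $S_k$ with $k<N$ has density at least $1-\alpha$ in a ball $B(x,\rho)$ with $x\in B_2$. By (1) and Step 1,
$$
\alpha\,c(\alpha,\rho)\,I_{\rm UP}(w)\inf_{x\in B_2}\nu(B(x,\rho))\le w(S_k)\le(1+A/\alpha)^N\,\tau\,I_{\rm UP}(w)\,\nu(B_1).
$$
The infimum is positive, so this is impossible for small $\tau$. ∎

*Proof of Theorem 2.* Take $F$, $M$ and $r$ from Lemma 3, and let $u=V_\phi f\in L^p(\nu)$.

Let $p>1$, and put $b'=\sup_{B_1}\Delta$. Choose $\varepsilon\in(0,1]$ with $Mbb'\varepsilon^{1-1/p}\le1/4$. Take $\tau$ and $E$ from Lemma 4, and put $v=1_Eu$. For $y\in B_r$ we have $y^{-1}\in B_r$, so (7) and Lemma 3 give
$$
\|T_Fv-\Delta(y)T_FR_yv\|\le\tfrac14\|u\|.
$$
Averaging over $y\in B_r$ gives
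$$
\|T_Fv\|\le\tfrac14\|u\|+M\|\tilde v\|,\qquad\text{where }\tilde v(x)=\operatorname{avg}_{y\in B_r}\Delta(y)v(xy).
$$
By Hölder's inequality and Lemma 4,
$$
|\tilde v(x)|\le b'\varepsilon^{1-1/p}\big(\operatorname{avg}_{B(x,r)}|u|^p\big)^{1/p}.
$$
So $M\|\tilde v\|\le\frac14\|u\|$ by (2). Since $u=T_F(1_{G\setminus E}u)+T_Fv$, it follows that $\|u\|\le2M\|1_{G\setminus E}u\|$. As $w\ge\tau I_{\rm UP}(w)$ outside $E$, we obtain (UP) with $C=\tau(2M)^{-p}$.

Let $p=1$. From $u=T_Fu$ we get
$$
\|R_yu-u\|\le\|F(y^{-1}\cdot)-F\|_*\,\|u\|.
$$
Translation is continuous in $L^1(\chi^{-1}\lambda)$, so (4) holds on a ball whose radius depends only on $\alpha$ and $\phi$. Step 2 gives (UP). ∎
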